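\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\sym}{\mathrm{Symp}_c}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sq}[1]{%
 \coordinate (v0) at (2,0); \coordinate (v1) at (0,2);
 \coordinate (v2) at (-2,0); \coordinate (v3) at (0,-2);
 \coordinate (u) at (#1:1); \coordinate (w) at (#1+180:1);
 \draw (v0)--(v1)--(v2)--(v3)--cycle;
 \draw (u)--(w) (v0)--(u)--(v1) (v2)--(w)--(v3);
 \foreach \q in {v0,v1,v2,v3,w} {\fill (\q) circle (2.5pt);}
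 \node[right] at (v0) {$v_0$}; \node[above] at (v1) {$v_1$};
 \node[left] at (v2) {$v_2$}; \node[below] at (v3) {$v_3$};}

\begin{document}

\title[Classifying composite symplectic Dehn twists]{A short proof of the classification of composite symplectic Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong, Wang and Xue showed that every compactly supported symplectomorphism of the four-dimensional $A_m$ Milnor fibre is periodic, reducible or hyperbolic. We give a short proof. The central step is the Khovanov--Seidel formula for ranks of Floer cohomology, which we prove without equivariant transversality. Seidel's exact triangle implies a Ptolemy inequality for these ranks, and intersection numbers satisfy the same relation with equality. The formula therefore spreads from one triangulation of the plane to the next by flips. In the reducible case we obtain invariance up to Hamiltonian isotopy.
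\end{abstract}

\maketitle
{\noindent\textbf{Mathematics Subject Classification:} 53D40; 37E30; 20F36.}

\section{Introduction}

The subject of this paper is the behavior of symplectic mapping classes under iteration, as measured by Lagrangian Floer cohomology.

The model is the Nielsen--Thurston theory, by which a mapping class of a surface has finite order, preserves a multicurve, or is pseudo-Anosov. On the torus the type can be read off from intersection numbers. Curves correspond to primitive vectors $\pm v\in\Z^2$, and two of them meet $|\det(v,v')|$ times. For $A\in\mathrm{PSL}_2\Z$ the sequences $|\det(v,A^nv')|$ behave as follows.
\begin{enumerate}
\item If $A$ has finite order, they are periodic.
\item If $A$ is \emph{parabolic} ($|\tr A|=2$ and $A\ne\mathrm{id}$), they grow at most linearly and some are unbounded. In this case $A$ fixes a curve.
\item If $A$ is \emph{Anosov} ($|\tr A|>2$), their $n$-th roots tend to the spectral radius of $A$.
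\end{enumerate}

In response to a question of Smith \cite[Section 3.2.2]{Sm}, Gong, Wang and Xue \cite{GWX} found a counterpart in dimension four. To state it, let $p$ be a polynomial with simple roots, let $P\subset\C$ be its set of roots, and put
\[
M_p=\{(x,z)\in\C^2\times\C\mid x_1^2+x_2^2=p(z)\},
\]
with the symplectic form induced from $\C^3$. The Milnor fibre $A^2_m$ is $M_p$ for $p=z^{m+1}+\frac12$. An \emph{arc} is a smoothly embedded interval in $\C$ that meets $P$ exactly in its two endpoints. A \emph{curve} is a smoothly embedded circle in $\C\setminus P$. Over an arc or a curve $\gamma$ lies the Lagrangian submanifold
\[
L_\gamma=\big\{(\sqrt{p(z)}\,y,\ z)\mid z\in\gamma,\ y\in\bS^1\subset\R^2\big\},
\]
which is a sphere for an arc and a torus for a curve. Floer cohomology is taken over $\Z/2$. The sign $\simeq$ means isotopy for arcs and curves, and Hamiltonian isotopy for Lagrangians.

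\begin{defi}\label{def:types}
Let $f\in\sym(A^2_m)$. For Lagrangian spheres $\alpha,\beta\subset A^2_m$ put $r_n(\alpha,\beta)=\rk\HF(\alpha,f^n\beta)$. We call $f$
\begin{itemize}
\item \emph{periodic} if $r_n(\alpha,\beta)$ is periodic in $n$ for all $\alpha,\beta$;
\item \emph{reducible} if $f^k(L)\simeq L$ for some $k\ge1$, where $L$ is a Lagrangian sphere, or the torus $L_c$ over a curve $c$ enclosing at least three but not all of the roots;
\item \emph{hyperbolic} if there is $\lambda>1$ such that $r_n(\alpha,\beta)^{1/n}\to\lambda$ for all $\alpha,\beta$.
\end{itemize}
\end{defi}

By a theorem of Wu \cite{Wu}, $\pi_0\sym(A^2_m)$ is the braid group on $m+1$ strands. For $m=2$ there is thus a homomorphism $\rho$ to $\mathrm{PSL}_2\Z$ which sends the two standard Dehn twists to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.

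\begin{thm}\label{thm:class}
Every $f\in\sym(A^2_m)$ is periodic, reducible or hyperbolic. When $m=2$,
\begin{enumerate}
\item $f$ is periodic if and only if $\rho([f])$ has finite order;
\item $f$ is reducible and not periodic if and only if $\rho([f])$ is parabolic;
\item $f$ is hyperbolic if and only if $\rho([f])$ is Anosov.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{GWX} with a stricter meaning of ``reducible''. The statement there allows any Lagrangian torus and any Lagrangian isotopy, so our trichotomy implies theirs. Some restriction on the torus is needed. Every $f$ fixes a small Lagrangian torus outside its support, so with arbitrary tori the trichotomy would be empty and the equivalence for $m=2$ would fail. The words ``not periodic'' appear in (2) because the definition of reducibility allows powers of $f$.

\subsection{Ranks of Floer cohomology groups}

As in \cite{GWX}, we use Wu's theorem to replace $f$ by a braid and then apply the Nielsen--Thurston theory. The difficulty lies in the link between the two, which is the following formula. For an arc $a$, let $\hat a$ be the curve bounding a thin disc around $a$. Let $I$ denote the geometric intersection number in $\C\setminus P$.

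\begin{thm}\label{thm:rank}
If the arcs $a$ and $b$ are not isotopic, then in $M_p$
\[
\rk\HF(L_b,L_a)=\tfrac12\,I(\hat a,\hat b).
\]
\end{thm}

The formula is due to Khovanov and Seidel \cite[Theorem 1.3]{KS}, and the shortest earlier route to Theorem \ref{thm:class} that we know passes through their proof. That proof establishes transversality for Floer strips within a class of almost complex structures invariant under an involution, and then cancels the strips in pairs. Gong, Wang and Xue quote this analysis and derive a version of the formula on the fixed surface of the involution. This further requires a symmetric removal of bigons, and their reducible case requires symmetric representatives of curves. Recent related growth results also rest on a comparison with a surface, by a Smith inequality in \cite{KK} and by Keating's stabilization theorem in \cite{GWX2}.

Our proof of Theorem \ref{thm:rank} involves no study of the Floer differential. Fix $b$ and write $h(a)=\rk\HF(L_b,L_a)$. Counting generators bounds $h$ from above. For a quadrilateral with sides $a_1,\dots,a_4$ and diagonals $e,e'$, two applications of Seidel's exact triangle give
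\[
h(e)+h(e')\ \ge\ \max\{h(a_1)+h(a_3),\ h(a_2)+h(a_4)\}.
\]
Intersection numbers satisfy this relation with equality. So if the formula holds for the sides, the \emph{upper} bound for one diagonal gives the \emph{lower} bound for the other. A half twist is a sequence of four exchanges of diagonals, and the formula follows for all arcs.

We use no result of \cite{GWX} or \cite{KS}. Besides the theorems of Wu and of Nielsen and Thurston, which \cite{GWX} also assumes, we quote Seidel's triangle and Po\'zniak's theorem on clean intersections. These two are substantial but standard. They hold in every Liouville domain and make no reference to arcs or intersection numbers.

Several ingredients have precedents. The relation for intersection numbers is the classical tropical Ptolemy relation. Writing a half twist as four flips underlies Dynnikov's coordinates \cite{Dy,De}, and flips produced by moving points appear in \cite{Ma}. Tropical exchange relations in triangulated categories are studied in \cite{Guo}. The exact triangle was used to obtain rank inequalities by Keating \cite{Ke}, and recurrences for the ranks of special words in \cite{GWX2}. The spheres $L_a$ are those of \cite{KS}, and the tori $L_c$ are the matching tori of \cite{LM}. Our contribution is the deduction of Theorem \ref{thm:rank} from the displayed inequality and the upper bound.

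\subsection{Organization of the paper}

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:rot} describes the Lagrangians $L_\gamma$ and the action of Dehn twists on them. In Section \ref{sec:class} we deduce Theorem \ref{thm:class} from Theorem \ref{thm:rank}, whose proof is given in Section \ref{sec:rank}.

\section{Preliminaries}\label{sec:pre}

\subsection{Symplectic Dehn twists and Floer cohomology}

The model Dehn twist of $T^*\bS^2$ moves a covector $\xi\neq0$ by the unit speed geodesic flow for time $\chi(|\xi|)$, and is the antipodal map on the zero section. Here $\chi$ is a cutoff function with small support that equals $\pi$ near $0$. The model twist commutes with $\mathrm{O}(3)$, and on the cotangent bundle of a great circle it is the ordinary Dehn twist of an annulus. A Weinstein neighborhood transplants it to a Dehn twist $\tau_S$ along any Lagrangian two-sphere $S$.

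For closed exact Lagrangians in a Liouville domain, $\HF(L,L')$ is invariant under Hamiltonian isotopies of either one, and under deformations of the domain together with the exact Lagrangians. There is an associative product
\[
\HF(L',L'')\otimes\HF(L,L')\to\HF(L,L'').
\]
On $M_p$ we use the Liouville form $\theta=\frac12\operatorname{Im}(\bar x\cdot dx+\bar z\,dz)$. Let $B\subset\C^3$ be a round ball about the origin whose boundary is transverse to $M_p$. By the maximum principle, the Floer cohomology of Lagrangians inside $B$ can be computed in the Liouville domain $M_p\cap B$.

\begin{thm}[Po\'zniak \cite{Po}]\label{thm:poz}
If closed exact Lagrangians $L,L'$ intersect cleanly, then $\rk\HF(L,L')\le\dim H^*(L\cap L';\Z/2)$. Equality holds if $L\cap L'$ is connected.
\end{thm}

This is the local computation \cite[Theorem 3.4.11]{Po} combined with the action filtration; see also \cite{Se1}.

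\begin{thm}[{Seidel \cite[Theorem 1 and remark (iv) after it]{Se2}}]\label{thm:les}
For closed exact Lagrangians $X,L$ and a Lagrangian sphere $S$, there is an exact triangle
\[
\HF(S,L)\otimes\HF(X,S)\longrightarrow\HF(X,L)\longrightarrow\HF(X,\tau_SL)\longrightarrow\cdots
\]
whose first map is the product.
\end{thm}

In the notation of \cite{Se2} we have taken $L_0=\tau_S^{-1}X$ and $L_1=L$.

The \emph{standard spheres} of $A^2_m$ are the spheres over a chain of $m$ arcs joining consecutive roots.

\begin{thm}[{Wu \cite[Theorems 1.1 and 1.3]{Wu}}]\label{thm:wu}
Every $f\in\sym(A^2_m)$ is Hamiltonian isotopic to a word in the Dehn twists along the standard spheres and their inverses. These twists identify $\pi_0\sym(A^2_m)$ with the braid group on $m+1$ strands. Every Lagrangian sphere in $A^2_m$ is Hamiltonian isotopic to the image of a standard sphere under such a word.
\end{thm}

\subsection{Pseudo-Anosov maps of the punctured plane}

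A curve is \emph{essential} if it encloses at least two points of $P$ but not all of them. Isotopies of $\C\setminus P$ need not have compact support.

\begin{thm}[{Nielsen--Thurston; \cite[Expos\'es 11 and 12]{FLP}, \cite[Theorems 13.2 and 14.24]{FM}}]\label{thm:nt}
Let $|P|\ge3$ and let $g$ be an orientation-preserving homeomorphism of $\C$ with $g(P)=P$. Then at least one of the following holds in $\C\setminus P$:
\begin{enumerate}
\item[(I)] $g^k$ is isotopic to the identity for some $k\ge1$;
\item[(II)] $g^kc\simeq c$ for some $k\ge1$ and some essential curve $c$;
\item[(III)] the class of $g$ is pseudo-Anosov with stretch factor $\lambda>1$, and $I(c,g^nc')^{1/n}\to\lambda$ for all essential curves $c,c'$.
\end{enumerate}
\end{thm}

The limit in (III) is often stated for closed surfaces. It transfers to our case through the mod $3$ homology cover of $\C\setminus P$ with its punctures filled in, which multiplies intersection numbers by its degree.

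\section{Rotation-invariant Lagrangian submanifolds}\label{sec:rot}

The facts in this section are known; compare \cite[Section 6]{KS}, \cite[Lemma 7.1]{MS} and \cite[Section 3]{GWX}. We include their short proofs.

The group $\mathrm{O}(2)$ acts symplectically on $M_p$ through the variable $x$. The fixed set of the reflection $x_2\mapsto-x_2$ is the double branched cover $\Sigma=\{x_1^2=p(z)\}$ of $\C$. If $\tilde\gamma\subset\Sigma$ is the preimage of $\gamma$, then $L_\gamma=\mathrm{O}(2)\cdot\tilde\gamma$.

\begin{lem}\label{lem:lag}
\begin{enumerate}
\item For an arc $a$, the set $L_a$ is a Lagrangian sphere, and $a\simeq a'$ implies $L_a\simeq L_{a'}$. For a curve $c$, the set $L_c$ is a Lagrangian torus.
\item Suppose that two arcs cross transversely and leave any common endpoint in different directions. Then their spheres intersect cleanly, in one circle for each crossing and one point for each common endpoint.
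\end{enumerate}
\end{lem}

\begin{proof}
Parametrize $a$ by $[-1,1]$ and write $p(a(t))=(1-t^2)q(t)^2$ with $q$ smooth and nowhere zero. The map
\begin{equation}\label{e:par}
\R^2\times\R\supset\bS^2\longrightarrow M_p,\qquad (y,t)\longmapsto(q(t)y,\ a(t)),
\end{equation}
is an $\mathrm{O}(2)$-equivariant embedding with image $L_a$, and it varies smoothly with $a$. The set $L_c$ is a circle bundle over $c$ with monodromy $y\mapsto\pm y$, hence a torus.

Since $y\cdot dy=0$ on $\bS^1$, away from the roots $\theta|_{L_\gamma}$ is the pullback of the form
\begin{equation}\label{e:eta}
\eta=\tfrac12\operatorname{Im}(\bar s\,ds+\bar z\,dz),\qquad s=\sqrt{p(z)},
\end{equation}
restricted to $\gamma$. It is therefore closed, and $L_\gamma$ is Lagrangian. Lagrangian isotopies of spheres are Hamiltonian because $H^1(\bS^2;\R)=0$. This proves (1).

Over a crossing, a vector tangent to both spheres projects to zero in $\C$, so it is tangent to the common circle. If an arc leaves a root $z_0$ in the direction $v$, then by \eqref{e:par} its sphere has tangent plane $\sqrt{p'(z_0)v}\,\R^2\times\{0\}$ over $z_0$. Different directions give transverse planes. This proves (2).
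\end{proof}

\begin{lem}\label{lem:twist}
For every arc $a$ there are a Dehn twist $\tau_a$ along $L_a$ and a half twist $\sigma_a$ of $\C$ along $a$ such that $\tau_a^{\pm1}(L_\gamma)=L_{\sigma_a^{\pm1}\gamma}$ for all arcs and curves $\gamma$. All the $\sigma_a$ turn in the same direction.
\end{lem}

\begin{proof}
Define $\tau_a$ using an $\mathrm{O}(2)$-equivariant Weinstein neighborhood of \eqref{e:par}. Then $\tau_a$ commutes with $\mathrm{O}(2)$, so it preserves $\Sigma$ and commutes with the deck transformation $x\mapsto-x$. In the neighborhood, $\Sigma$ is the cotangent bundle of the great circle $\tilde a$. Hence $\tau_a|_\Sigma$ is the ordinary Dehn twist along $\tilde a$, in a direction fixed by the orientation of $\Sigma$, and it covers a half twist $\sigma_a$. Now
\[
\tau_a^{\pm1}(L_\gamma)=\mathrm{O}(2)\cdot\tau_a^{\pm1}(\tilde\gamma)=L_{\sigma_a^{\pm1}\gamma}.
\]
The homeomorphisms $\sigma_a^{\pm1}$ are smooth away from $P$, and they also keep arcs smooth at the endpoints. Indeed, near a branch point the smooth symmetric curve $\tau_a^{\pm1}(\tilde\gamma)$ has a regular odd parametrization $x_1(t)$. So $p(z)=x_1(t)^2$ is a smooth function of $t^2$ with nonzero derivative.
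\end{proof}

\section{Classification of symplectic mapping classes}\label{sec:class}

In this section we assume Theorem \ref{thm:rank} and prove the classification.

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:wu}, $f$ is Hamiltonian isotopic to a word $F$ in the twists $\tau_a^{\pm1}$ along the standard spheres. Let $g$ be the same word in the half twists. Then $F(L_\gamma)=L_{g\gamma}$ by Lemma \ref{lem:twist}. By the same two results, any Lagrangian spheres $\alpha,\beta$ satisfy $\alpha\simeq L_a$ and $\beta\simeq L_b$ for some arcs $a,b$. Thus $f^n\beta\simeq L_{g^nb}$, and Theorems \ref{thm:rank} and \ref{thm:poz} give
\begin{equation}\label{e:rn}
r_n(\alpha,\beta)=
\begin{cases}
\frac12I(\hat a,g^n\hat b)&\text{if }g^nb\not\simeq a,\\
2&\text{if }g^nb\simeq a.
\end{cases}
\end{equation}
If $m=1$, all arcs are isotopic and $f$ is periodic. Let $m\ge2$, so that $\hat a$ and $\hat b$ are essential, and apply Theorem \ref{thm:nt} to $g$. By \eqref{e:rn}, $f$ is periodic in case (I) and hyperbolic in case (III).

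In case (II) we have $g^kc\simeq c$ with $c$ essential. If $c$ encloses exactly two roots, it encloses a unique arc $a$ up to isotopy. Then $g^ka\simeq a$ and $f^k(L_a)\simeq L_a$.

Suppose that $c$ encloses at least three roots. An isotopy $c_t$ from $c$ to $g^kc$ gives a Lagrangian isotopy $L_{c_t}$ from $L_c$ to $F^k(L_c)$, which we now make Hamiltonian. Orient $c_t$ counterclockwise and put $\kappa_t=\int_{c_t}\eta$. By \eqref{e:eta}, the class of $\theta$ on $L_{c_t}$ is $\kappa_t$ times the pullback of the generator of $H^1(c_t;\Z)$, so its group of periods is $\kappa_t\Z$. By Stokes' theorem, $2\kappa_t$ is the area of the part of $\Sigma$ over the inside of $c_t$, so $\kappa_t>0$. Dehn twists are exact symplectomorphisms and preserve periods, whence $\kappa_0=\kappa_1$.

The Liouville vector field of $\theta$ is the orthogonal projection to $M_p$ of half the radial field of $\C^3$, so it is complete. Move $L_{c_t}$ by its flow for time $\log(\kappa_0/\kappa_t)$. The new isotopy has the same endpoints, and the class of $\theta$ is constant along it. It therefore extends to a Hamiltonian isotopy, and $f^k(L_c)\simeq L_c$. This proves the trichotomy.

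Finally let $m=2$. Then $\Sigma$ is a once-punctured torus, and the two standard arcs lift to curves meeting once. In a basis of $H_1(\Sigma)=\Z^2$ formed by these curves, $F$ acts by $A=\rho([f])$ up to sign. We use the usual description of curves on the four-punctured sphere $\C\setminus P$ by slopes (see \cite[Section 2.2]{FM}). The assignment $a\mapsto\pm v_a=\pm[\tilde a]$ is a bijection from isotopy classes of arcs to primitive vectors up to sign, and $I(\hat a,\hat b)=2|\det(v_a,v_b)|$. So \eqref{e:rn} reads
\[
r_n(L_a,L_b)=|\det(v_a,A^nv_b)|,
\]
except that the value $0$ is replaced by $2$. There are three cases.
\begin{itemize}
\item If $A$ has finite order, then $f$ is periodic and not hyperbolic.
\item If $A$ is parabolic, it fixes some $\pm v_a$, so $f(L_a)\simeq L_a$ and $f$ is reducible. The ranks grow at most linearly and some are unbounded, so $f$ is neither hyperbolic nor periodic.
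\item If $A$ is Anosov, then $f$ is hyperbolic and not periodic. Nor is it reducible: Definition \ref{def:types} admits no torus when $m=2$, and a sphere $L$ with $f^k(L)\simeq L$ would give $r_{kn}(L,L)=2$ for all $n$.
\end{itemize}
These cases exhaust $\mathrm{PSL}_2\Z$, so the three equivalences follow.
\end{proof}

\section{Floer cohomology and intersection numbers}\label{sec:rank}

It remains to prove Theorem \ref{thm:rank}. Throughout this section we fix an arc $b$, and for any arc $a$ we write
\[
h(a)=\rk\HF(L_b,L_a),\qquad w(a)=I(a,\hat b).
\]
Both numbers depend only on the isotopy class of $a$.

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
If $a\not\simeq b$, then $h(a)\le w(a)=\frac12I(\hat a,\hat b)$.
\end{lem}

\begin{proof}
Let $U$ be the disc bounded by $\hat b$. Every arc in $U$ is isotopic to $b$, so $a$ cannot be isotoped into $U$. Arrange that $a$ meets $\partial U$ transversely in $w(a)$ points. A component of $a\cap U$ is either a chord of $U$ or a path from $\partial U$ to a root. Each chord separates the two roots in $U$, since otherwise an innermost such chord could be pushed out of $U$.

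We can therefore redraw $b$ inside $U$ so that it crosses each chord once and meets the other components only at the roots, as in Lemma \ref{lem:lag}(2). Then $L_b\cap L_a$ is clean. It has one circle for each chord and one point for each other component, so its total Betti number is $w(a)$. Theorem \ref{thm:poz} gives $h(a)\le w(a)$.

Drawing $\hat a$ close to $a$ shows that $I(\hat a,\hat b)\le2w(a)$. Conversely, in minimal position $\hat b$ meets the disc bounded by $\hat a$ in $\frac12I(\hat a,\hat b)$ disjoint chords. We can draw $a$ in that disc so that it crosses each of them at most once.
\end{proof}

\subsection{The Ptolemy relations}

A \emph{quadrilateral} is an embedded closed disc in $\C$ with four corners, which meets $P$ exactly in its corners. Its sides and its two diagonals are arcs.

\begin{lem}\label{lem:ptolemy}
If a quadrilateral has sides $a_1,a_2,a_3,a_4$ in cyclic order and diagonals $e,e'$, then
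\begin{align}
h(e)+h(e')&\ge\max\{h(a_1)+h(a_3),\ h(a_2)+h(a_4)\},\label{e:ph}\\
w(e)+w(e')&=\max\{w(a_1)+w(a_3),\ w(a_2)+w(a_4)\}.\label{e:pw}
\end{align}
\end{lem}

\begin{proof}
The arc $\sigma_{a_j}(a_{j+1})$ is the path $a_j\cup a_{j+1}$ pushed off its middle vertex, always to the same side. The statement is unchanged if we reverse the cyclic order, so we may assume that this side is the inside of the quadrilateral. Then $\sigma_{a_1}(a_2)$ and $\sigma_{a_2}(a_3)$ are the two diagonals.

The spheres over adjacent sides meet transversely in one point, so their Floer cohomology is $\Z/2$. Multiplication by the generators defines maps
\[
\HF(L_b,L_{a_1})\xrightarrow{\ \phi\ }\HF(L_b,L_{a_2})\xrightarrow{\ \psi\ }\HF(L_b,L_{a_3}).
\]
By Theorem \ref{thm:les} and Lemma \ref{lem:twist},
\begin{align*}
h(\sigma_{a_1}a_2)&=h(a_1)+h(a_2)-2\rk\phi,\\
h(\sigma_{a_2}a_3)&=h(a_2)+h(a_3)-2\rk\psi.
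\end{align*}
The spheres $L_{a_1}$ and $L_{a_3}$ are disjoint, so the product of the two generators lies in $\HF(L_{a_1},L_{a_3})=0$. By associativity $\psi\phi=0$, and hence $\rk\phi+\rk\psi\le h(a_2)$. Adding the two equations gives $h(e)+h(e')\ge h(a_1)+h(a_3)$. Shifting the indices by one completes the proof of \eqref{e:ph}.

For \eqref{e:pw}, give $\C\setminus P$ a complete hyperbolic metric of finite area. Replace the six arcs and $\hat b$ by geodesics, which realize all the intersection numbers. The curve $\hat b$ meets the resulting ideal quadrilateral in disjoint segments joining distinct sides. Suppose that $k$ of them join adjacent sides, $k_1$ join $a_1$ to $a_3$, and $k_2$ join $a_2$ to $a_4$. A segment of the first kind crosses one diagonal, and the others cross both. Thus
\begin{gather*}
w(e)+w(e')=k+2k_1+2k_2,\\
w(a_1)+w(a_3)=k+2k_1,\qquad w(a_2)+w(a_4)=k+2k_2.
\end{gather*}
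Since the segments are disjoint, $k_1=0$ or $k_2=0$.
\end{proof}

Call an arc $a$ \emph{good} if $h(a)\ge w(a)$.

\begin{lem}\label{lem:good}
If the sides of a quadrilateral are good, then so are its diagonals.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $e'$. If $e\not\simeq b$, then $h(e)\le w(e)$ by Lemma \ref{lem:upper}, while $h(e)+h(e')\ge w(e)+w(e')$ by Lemma \ref{lem:ptolemy}. Hence $h(e')\ge w(e')$.

If $e\simeq b$, we may take $b=e$. Then $e'$ meets $\hat b$ twice, and $L_b\cap L_{e'}$ is a single clean circle. By Theorem \ref{thm:poz}, $h(e')=2\ge w(e')$.
\end{proof}

\subsection{Half twists and flips}

Suppose that two triangles of a triangulation form a quadrilateral; in particular, they have four distinct vertices in all. A \emph{flip} replaces their common edge by the other diagonal.

Consider the vertices $-1,0,1,\dots,m+1$ and $\pm i$ in $\C$. Let $\cT$ be the triangulation whose edges are the real segments between consecutive real vertices, together with the segments from every real vertex to $i$ and to $-i$. Let $G$ be the group generated by the half twists along $[j,j+1]$ for $0\le j<m$.

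\begin{lem}\label{lem:flips}
For every $g\in G$, the triangulation $g\cT$ is obtained from $\cT$ by flips and isotopies.
\end{lem}

\begin{proof}
Flips are reversible, and mapping classes carry flips to flips. So the elements $g$ with the stated property form a subgroup, and it suffices to treat the half twist along $[j,j+1]$ or its inverse.

This twist is supported in the four-sided region with corners $j+2$, $i$, $j-1$, $-i$. Redraw the region as the square with corners $v_k=2i^k$, $0\le k\le3$, and with inner vertices $u=1$ and $u'=-1$. The inner edges are $uu'$, the edges from $u$ to $v_3,v_0,v_1$, and the edges from $u'$ to $v_1,v_2,v_3$; see Figure \ref{fig:flips}.

Now move the inner vertices to $u=e^{it}$ and $u'=-e^{it}$, keeping the edges straight. At $t=\pi/4$, flip $uv_3$ to $u'v_0$ in the trapezoid $uu'v_3v_0$, and flip $u'v_1$ to $uv_2$ in the trapezoid $u'uv_1v_2$. At $t=\pi/2$ we see the initial picture turned through a right angle. Repeating this step, we return to the initial picture at $t=\pi$. The motion of $u$ and $u'$ is a half twist, so this half twist changes $\cT$ by four flips.
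\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.66]
\begin{scope}
\sq{0}
\draw (u)--(v3) (w)--(v1);
\draw[fill=white] (u) circle (3pt);
\end{scope}
\begin{scope}[xshift=6.2cm]
\sq{45}
\draw[dashed] (u)--(v3) (w)--(v1);
\draw[very thick] (w)--(v0) (u)--(v2);
\draw[fill=white] (u) circle (3pt);
\end{scope}
\begin{scope}[xshift=12.4cm]
\sq{90}
\draw (w)--(v0) (u)--(v2);
\draw[fill=white] (u) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{The square at $t=0,\pi/4,\pi/2$. The white vertex is $u$. The dashed edges are flipped to the bold ones.}\label{fig:flips}
\end{figure}

\subsection{Proof of Theorem \ref{thm:rank}}

\begin{proof}
Let $|P|=m+1$. By Lemma \ref{lem:upper}, it suffices to show that the given arc $a$ is good. Choose a closed disc $D\subset\C$ containing $P$, $a$ and $b$ in its interior.

We first add four roots to make room for $\cT$. Put $p_\epsilon(z)=(1-\epsilon z^4)\,p(z)$. For small $\epsilon>0$ the new roots lie outside $D$. Fix a large ball $B\subset\C^3$ about the origin that contains $L_a$ and $L_b$ in its interior and has boundary transverse to $M_p$. For small $\epsilon\ge0$ the Liouville domains $M_{p_\epsilon}\cap B$ form a smooth family. By \eqref{e:par}, so do the spheres over $a$ and $b$. Hence $h(a)$ is the same for $p_\epsilon$ as for $p$. Adding punctures cannot decrease $w(a)$. So it is enough to prove that $a$ is good in $M_{p_\epsilon}$ for a small $\epsilon>0$, and we work there from now on.

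To describe arcs, choose an orientation-preserving diffeomorphism of the plane that takes $D$ to a thin neighborhood of $[0,m]$, the set $P$ to $\{0,\dots,m\}$, the arc $b$ to $[0,1]$, and the new roots to $-1$, $m+1$ and $\pm i$.

Every edge $e$ of $\cT$ is good. Indeed, if $e$ equals $b$ or is disjoint from $b$, then $w(e)=0$. Otherwise $e$ meets $b$ only in one endpoint, and $h(e)=1\ge w(e)$. By Lemma \ref{lem:good}, a flip preserves the property that all edges are good. By Lemma \ref{lem:flips}, all edges of $g\cT$ are then good, for every $g\in G$.

The group $G$ is the braid group of $(D,P)$, which acts transitively on isotopy classes of arcs in $D$. So $a\simeq gb$ for some $g\in G$. Since $gb$ is an edge of $g\cT$, the arc $a$ is good.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:rank} applies equally to $\{x_1^2+\dots+x_d^2=p(z)\}$ for any $d\ge2$. One replaces $\mathrm{O}(2)$ by $\mathrm{O}(d)$, the reflection by $\mathrm{O}(d-1)$, and the circles by spheres $\bS^{d-1}$, whose total Betti number is still two. The restriction to dimension four in Theorem \ref{thm:class} comes from Theorem \ref{thm:wu}.
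\end{rmk}

\end{document}
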